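\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Surgery, oscillation and harmonic spinors]
{Surgery, Oscillation and Harmonic Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short and mutually independent proofs of the two main theorems in
the work of B\"ar and Dahl on surgery and the Dirac spectrum. The first says
that a generic metric has no more harmonic spinors than the index theorem
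requires. We prove it for all closed connected spin manifolds of dimension
$\ge 3$ by local perturbations, using no surgery, no bordism theory and no
existence theorem for special metrics.

The second says that surgery of codimension $\ge 3$ can be carried out with
an arbitrarily small effect on any bounded part of the Dirac spectrum. We
deduce it from a Hardy inequality for an explicit warped product.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The number of independent harmonic forms on a closed manifold is determined by
its topology. For harmonic spinors this fails: the dimension $h_g$ of the
kernel of the Dirac operator can vary with the metric $g$ \cite{hitchin}. The
index theorem only bounds $h_g$ from below. That this bound should usually be
attained is the content of the following statement, which we name as in
\cite{bd}.

\medskip
{\bf Conjecture B.}
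{\em For a generic metric $g$ on a closed connected spin manifold, $h_g$ equals
the lower bound given by the index theorem.}
\medskip

Maier \cite{maier} settled dimensions $n\le 4$ by varying the metric. B\"ar and
Dahl \cite[Thms.~3.10, 3.12]{bd} treated dimensions $n\ge5$ when the
fundamental group is trivial or periodic of odd order. Their tool is a surgery
theorem for the Dirac spectrum in codimension $\ge3$. Ammann, Dahl and Humbert
\cite{adh} proved a surgery theorem for the kernel in codimension $\ge 2$, and
with it the whole conjecture. A local version is in \cite{adh2}, and finer
results in dimensions $2$ and $4$ are in \cite{ad}.

In high dimensions all the proofs we know of start from a manifold with minimal
kernel in each spin bordism class. These manifolds are obtained in \cite{bd}
from Stolz's theorem on positive scalar curvature \cite{stolz}, which rests on
stable homotopy theory, and from manifolds of special holonomy, among them
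Joyce's $\mathrm{Spin}(7)$-manifolds \cite{joyce}. We prove the following
without leaving the given manifold.

\medskip
{\bf Theorem~\ref{thm-generic}.}
{\em Conjecture B holds for every closed connected spin manifold of dimension
at least three.}
\medskip

Let $h$ be the minimum of $h_g$ over all metrics. The Dirac operators of
suitable rapidly oscillating metrics converge to $D_g+W$, where $W$ is a
$3$-form. Letting $W$ oscillate in turn produces forms of degree $7,11,\dots$.
Since kernels can only grow in a limit, all these operators have a kernel of
dimension at least $h$. If $h_g=h$, first order perturbation theory in $W$
therefore imposes pointwise algebraic conditions on harmonic spinors. These
conditions, together with a short argument with the Green's function for
$n\equiv 1,2 \bmod 8$, give the theorem.

The surgery theorem is thus not needed for Conjecture B. It concerns all
eigenvalues, however, and we also give a short proof of it at full strength.

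\medskip
{\bf Theorem~\ref{thm-surgery}.}
{\em Suppose the spin manifold $\tM$ arises from the closed Riemannian spin
manifold $(M,g)$ by a surgery of codimension $\ge3$. For all $\eps,\Lambda>0$
with $\pm\Lambda\notin\spec(D_g)$, some metric $\tg$ on $\tM$ makes $D_g$ and
$D_{\tg}$ $(\Lambda,\eps)$-spectral close.}
\medskip

The proof in \cite{bd} raises the scalar curvature near the surgery sphere,
applies the Gromov--Lawson construction \cite{gl}, and then estimates
eigenspinors both in the region of large scalar curvature and on annuli. Here a
single inequality, Lemma~\ref{lem-hardy}, replaces these four steps.

The two statements are due to the authors named above, and several ingredients
of our proofs are also borrowed. Cutting off eigenspinors and comparing
Rayleigh quotients is the scheme of \cite{bd}. The reduction to a product
metric, and the conformal change to a product with a round sphere, are used for
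harmonic spinors in \cite{adh}, the work closest to
Section~\ref{sec-surgery}. Shrinking a kernel by first order perturbation is
the method of Anghel \cite{anghel} and Maier. Downes, Levitin and Vassiliev
\cite{dlv} showed that chiral perturbations of the flat $3$-torus move the
eigenvalue zero at second order, and our oscillating metrics are localized high
frequency versions of such perturbations. Generating commutators by rapid
oscillation is a classical device for ordinary differential equations
\cite{kj}. Hermann \cite{hermann} used Green's functions to perturb the value
of an eigenspinor at a point. What we have not found in the literature is
Proposition~\ref{prop-potentials} and its use as a substitute for bordism
theory.

\section{Dirac operators, metrics and surgery}

Throughout, $M$ is a closed spin manifold of dimension $n\ge3$, and $\|\cdot\|$
is the $L^2$-norm. For background see \cite{friedrich,lm}.

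The complex spinor module $\Sigma_n$ has dimension $2^{[n/2]}$. It carries
anticommuting skew-adjoint operators $e_1,\dots,e_n$ with $e_i^2=-1$. The
ordered products $e_K$, $K\subset\{1,\dots,n\}$, span
$\operatorname{End}(\Sigma_n)$. They are unitary and
$e_K^*=(-1)^{|K|(|K|+1)/2}e_K$, so $e_K$ is a self-adjoint involution if
$|K|\equiv3\bmod 4$. For even $n$ we write $\Sigma_n^\pm$ for the half-spinor
modules. For odd $n$ we put $\Sigma_n^+=\Sigma_n^-=\Sigma_n$. In either case
$e_1\cdots e_n$ acts on $\Sigma_n^+$ as a nonzero scalar.

A local oriented orthonormal frame $E_1,\dots,E_n$, lifted to the spin
structure, turns spinors into $\Sigma_n$-valued functions. The Dirac operator
becomes $\sum e_aE_a+\frac14\sum g(\nabla_{E_a}E_b,E_c)\,e_ae_be_c$. With
$C_{abc}=g([E_a,E_b],E_c)$ the Koszul formula turns this into
\begin{equation}\label{eq-frame}
D_g=\sum_a e_a\Big(E_a+\frac12\dive E_a\Big)
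+\frac14\sum_{a<b<c}(C_{abc}+C_{bca}+C_{cab})\,e_ae_be_c .
\end{equation}

Given a second metric $g'$, a unique positive $g$-symmetric endomorphism of
$TM$ takes $g$-orthonormal frames to $g'$-orthonormal ones. It identifies the
two spinor bundles \cite{bg}. After conjugation by the square root of the ratio
of the volume elements, $D_{g'}$ is a self-adjoint operator on the $L^2$-space
of $g$ with domain $H^1$. We always regard it in this way.

We write $P_j\to P$ for convergence in the operator norm $H^1\to L^2$. For
first order operators this follows from uniform convergence of the
coefficients. In particular $D_{g_j}\to D_g$ if $g_j\to g$ in $C^1$.

\begin{definition}[\cite{bd}]
Two self-adjoint operators with discrete spectrum are
{\em $(\Lambda,\eps)$-spectral close} if neither has an eigenvalue at
$\pm\Lambda$, and their eigenvalues in $(-\Lambda,\Lambda)$, listed in
increasing order with multiplicity, form lists of equal length whose
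corresponding entries differ by less than $\eps$.
\end{definition}

We use two standard facts \cite[Ch.~IV]{kato}. Let $P$ be a self-adjoint
elliptic operator of first order on $M$, and let $P_j\to P$.
\begin{itemize}
\item[(P1)] For large $j$ we have $\dim\ker P_j\le\dim\ker P$.
\item[(P2)] If the $P_j$ are self-adjoint, $\eps>0$ and
$\pm\Lambda\notin\spec(P)$, then $P_j$ and $P$ are $(\Lambda,\eps)$-spectral
close for large $j$.
\end{itemize}
The first holds because $P$ is Fredholm, the second because the resolvents
converge in norm.

Let $N\subset M$ be an embedded sphere of codimension $k$ with a trivialized
tubular neighborhood $S^{n-k}\times D^k$. {\em Surgery} along $N$ replaces this
neighborhood by $D^{n-k+1}\times S^{k-1}$. For $k\ge3$ the spin structure
extends to the resulting manifold $\tM$. If $n-k=1$ this is a condition on the
trivialization, which we assume as in \cite{bd}.

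\begin{thm}[{\cite[Thm.~1.2]{bd}}]\label{thm-surgery}
Suppose $\tM$ arises from the closed Riemannian spin manifold $(M,g)$ by
surgery along a sphere $N$ of codimension $k\ge3$. For all $\eps,\Lambda>0$
with $\pm\Lambda\notin\spec(D_g)$, some metric $\tg$ on $\tM$ makes $D_g$ and
$D_{\tg}$ $(\Lambda,\eps)$-spectral close. One can take $\tg=g$ outside any
prescribed neighborhood of $N$.
\end{thm}

A reader interested only in Conjecture B needs nothing from the next section
except Lemma~\ref{lem-product}, with $N$ a point.

\section{The spectrum after surgery}\label{sec-surgery}

We first make the metric a product near $N$, so that the normal sphere at
distance $r$ from $N$ has radius $r$. To obtain $\tg$ we stop this radius from
shrinking to zero and fill in $N$ by a disc. A Hardy inequality then shows that
eigenspinors can be cut off with a small error on either manifold.

\subsection{Product metrics near submanifolds}

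Let $N\subset M$ be a closed submanifold of codimension $k\ge1$ with an
orthonormal framing of its normal bundle. The normal exponential map identifies
a neighborhood of $N$ with $N\times\{y\in\R^k : |y|<R\}$. On this tube put
$r=|y|$ and $g_0=g|_N+g_{\rm eucl}$.

\begin{lemma}[compare {\cite[Sec.~3.1]{adh}}]\label{lem-product}
There are metrics $g_j$ on $M$, equal to $g_0$ near $N$ and to $g$ outside
$T_j=\{r\le 2/j\}$, such that $D_{g_j}\to D_g$.
\end{lemma}

\begin{proof}
Let $\eta:\R\to[0,1]$ be smooth with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on
$[2,\infty)$. For large $j$ put $g_j=g+\eta(jr)(g_0-g)$. Since $g_0-g=O(r)$,
the $g_j$ tend to $g$ uniformly and are bounded in $C^1$. By \eqref{eq-frame},
$$
\|(D_{g_j}-D_g)\phi\|\le o(1)\,\|\phi\|_{H^1}+C\,\|\phi\|_{L^2(T_j)} .
$$
The H\"older and Sobolev inequalities bound the last term by
$C'\operatorname{vol}(T_j)^{1/n}\|\phi\|_{H^1}$.
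\end{proof}

\subsection{A Hardy inequality on warped products}

Let $g_S$ be the round metric of radius one on $S^{k-1}$, where $k\ge3$.

\begin{lemma}\label{lem-hardy}
Let $(B,\gamma)$ be a Riemannian spin manifold of dimension $n-k+1$, and let
$f>0$ be a smooth function on $B$ with $|\nabla f|\le1$. Every compactly
supported smooth spinor $\phi$ on $(B\times S^{k-1},\gamma+f^2g_S)$ satisfies
$$
\frac{k-2}{2}\,\Big\|\frac{\phi}{f}\Big\|\le\|D\phi\| .
$$
\end{lemma}

\begin{proof}
The conformal metric $\hat g=f^{-2}\gamma+g_S$ is a Riemannian product. Its
Dirac operator $\hat D$ is the sum of two anticommuting formally self-adjoint
operators, one differentiating along each factor. The Dirac eigenvalues of
$(S^{k-1},g_S)$ have modulus at least $\frac{k-1}{2}$. Hence
$\|\hat D\psi\|_{\hat g}\ge\frac{k-1}{2}\|\psi\|_{\hat g}$ for compactly
supported $\psi$.

Take $\psi=f^{(n-2)/2}\phi$. Conformal covariance \cite{hitchin} says that
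$\hat D=f^{(n+1)/2}\circ D\circ f^{-(n-1)/2}$, and the volume element of
$\hat g$ is $f^{-n}$ times the original one. So the inequality reads
$$
\frac{k-1}{2}\,\Big\|\frac{\phi}{f}\Big\|
\le\Big\|D\phi-\frac{\nabla f\cdot\phi}{2f}\Big\| ,
$$
and the right hand side is at most $\|D\phi\|+\frac12\|\phi/f\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-surgery}}

Up to an isotopy, which does not affect the spin manifold $\tM$, the
trivialization is given by the exponential map of an orthonormal framing. By
Lemma~\ref{lem-product} and (P2) we may assume that
$$
g=g|_N+dr^2+r^2g_S\qquad\text{on }\{0<r<R\}=N\times(0,R)\times S^{k-1},
$$
where this tube lies in the prescribed neighborhood of $N$.

Form an open disc $B$ by attaching a closed disc to $N\times[0,R)$ along
$N\times\{0\}$, and set $r=0$ on the attached disc. Extend $g|_N+dr^2$ to a
metric $\gamma$ on $B$. Then $\tM$ is the union of $M\setminus N$ and
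$B\times S^{k-1}$, glued along $\{0<r<R\}$. Fix a smooth function
$F:[0,\infty)\to(0,\infty)$ which is constant near $0$ and satisfies
$0\le F'\le1$ and $F(s)=s$ for $s\ge1$. For $0<\delta<R/2$ put
$$
f=\delta F(r/\delta),\qquad \tg=\gamma+f^2g_S\quad\text{on }B\times S^{k-1}.
$$
Then $|\nabla f|\le 1$ and $f\le\max(r,\delta)$. Where $r\ge\delta$ we have
$f=r$ and $\tg=g$, so $\tg$ extends by $g$ to all of $\tM$. On $M$ we put
$f=r$. On both manifolds we extend $r$ and $f$ by the constant $R$.

There is a constant $C$, independent of $\delta$, such that on either manifold
\begin{equation}\label{eq-weight}
\|\phi/f\|\le C\,\|\phi\|
\end{equation}
whenever $\phi$ is a sum of eigenspinors with eigenvalues in
$[-\Lambda,\Lambda]$. On $M$ this holds because these spinors form a fixed
finite-dimensional space of bounded sections, and $1/r\in L^2$ for $k\ge3$. On
$\tM$ fix a smooth function $\zeta(r)\in[0,1]$ equal to $1$ for $r\le R/2$ and
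to $0$ for $r\ge3R/4$. Then $(1-\zeta)/f\le2/R$, and Lemma~\ref{lem-hardy}
gives
$$
\|\zeta\phi/f\|\le2\,\|D(\zeta\phi)\|\le2\,(\Lambda+\max|\zeta'|)\,\|\phi\| .
$$
This proves \eqref{eq-weight}.

Let $0<\theta<R/2$. Since $\int_0^\theta dr/r=\infty$, there is a smooth
function $\chi(r)\in[0,1]$ which vanishes near $r=0$, equals $1$ for
$r\ge\theta$, and satisfies $|\chi'|\le\theta/r$. Choose $\delta<\theta$ so
small that $\chi$ is supported in $\{r>\delta\}$, where $M$ and $\tM$ agree. On
both manifolds $1-\chi\le\theta/f$ and $|\nabla\chi|\le\theta/f$. Thus
\eqref{eq-weight} yields
$$
\|\chi\phi\|\ge(1-C\theta)\,\|\phi\|,\qquad
\|\nabla\chi\cdot\phi\|\le C\theta\,\|\phi\| .
$$
If the eigenvalues occurring in $\phi$ lie in
$[c-\rho,c+\rho]\subset[-\Lambda,\Lambda]$, it follows that
$$
\|(D-c)(\chi\phi)\|\le\frac{\rho+C\theta}{1-C\theta}\,\|\chi\phi\|
\le\Big(\rho+\frac\eps2\Big)\|\chi\phi\| ,
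$$
provided $\theta$ is small in terms of $C$, $\Lambda$ and $\eps$. The map
$\phi\mapsto\chi\phi$ is then injective, and $\chi\phi$ is also a spinor on the
other manifold. The min-max principle for $(D-c)^2$ gives:
\begin{itemize}
\item[$(*)$] If one of $D_g$, $D_{\tg}$ has $d$ eigenvalues in
$[c-\rho,c+\rho]\subset[-\Lambda,\Lambda]$, then the other has at least $d$
eigenvalues within distance $\rho+\eps/2$ of $c$.
\end{itemize}

Let $D_g$ have $m$ eigenvalues in $(-\Lambda,\Lambda)$, counted with
multiplicity. We may assume that $\eps$ was so small that distinct ones are
more than $\eps$ apart, and that $\spec(D_g)$ has distance more than $\eps$
from $\pm\Lambda$. By $(*)$ with $\rho=0$, each of these eigenvalues has at
least as many eigenvalues of $D_{\tg}$ within distance $\eps/2$ as its
multiplicity. This accounts for $m$ eigenvalues of $D_{\tg}$ in
$(-\Lambda,\Lambda)$. By $(*)$ in the opposite direction, with $c=0$ and
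$\rho=\Lambda$, there are no others in $[-\Lambda,\Lambda]$. \qed

\section{Harmonic spinors for generic metrics}\label{sec-generic}

From now on $M$ is connected. We write $\ker^\pm P$ for the space of
$\Sigma_n^\pm$-valued spinors in the kernel of an operator $P$, and put
$h_g=\dim\ker D_g$ and $h_g^\pm=\dim\ker^\pm D_g$. By the index theorem
\cite[II.7]{lm}, $h_g^+-h_g^-=\widehat A(M)$ if $n\equiv0\bmod4$. If
$n\equiv1,2\bmod8$, then $h_g^+=h_g^-$, and the parity of this number is the
alpha-genus of $M$. The resulting lower bound for $h_g$ is attained exactly for
the following metrics.

\begin{definition}
The metric $g$ is {\em $D$-minimal} if
$$
\begin{cases}
h_g^+=0\ \text{ or }\ h_g^-=0 & \text{for } n\equiv0,4\bmod 8,\\
h_g^+\le1 & \text{for } n\equiv1,2\bmod 8,\\
h_g=0 & \text{for } n\equiv3,5,6,7\bmod 8.
\end{cases}
$$
\end{definition}

\begin{thm}[\cite{maier,bd,adh}]\label{thm-generic}
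On a closed connected spin manifold of dimension $n\ge3$ the set of $D$-minimal
metrics is open in the $C^1$-topology and dense in the $C^\infty$-topology.
\end{thm}

Let $h$ be the minimum of $h_g$ over all metrics on $M$. We will show that a
suitable metric with $h_g=h$ is $D$-minimal.

\subsection{Oscillating metrics and potentials}

By a {\em potential} we mean a smooth real differential form on $M$ all of
whose components have degree $\equiv3\bmod4$. Given a metric, a potential acts
on spinors by Clifford multiplication. This action is self-adjoint and
interchanges the chiralities.

\begin{prop}\label{prop-potentials}
For every metric $g$ and every potential $W$ we have
$$
\dim\ker(D_g+W)\ge h .
$$
\end{prop}

The proof applies the following computation twice, first to frames and then to
spinors.

\begin{lemma}\label{lem-wave}
Let $E_1,\dots,E_n$ be a frame on an open set $\Omega$, and let $\tau$ be a
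smooth function on $\Omega$ with $E_1\tau$ nowhere zero and $E_i\tau=0$ for
$i\ge2$. Let $X,Y$ be constant matrices with $X^2=Y^2=1$ and $XY=-YX$, and let
$u\in C_c^\infty(\Omega,\R)$. Then there are smooth real functions
$p_j,q_j,\alpha_j,\beta_j$, supported in a fixed compact subset of $\Omega$,
such that the matrices
$$
U_j=(1+p_j^2+q_j^2)^{1/2}+p_jX+q_jY
$$
are invertible and satisfy, uniformly as $j\to\infty$,
$$
U_j\to1,\qquad E_iU_j\to0\quad(i\ge2),\qquad
(E_1U_j)U_j^{-1}-\alpha_jX-\beta_jY\to u\,XY .
$$
\end{lemma}

\begin{proof}
Denote $E_1$ by a prime and drop the index $j$. Choose
$v\in C_c^\infty(\Omega,\R)$ with $v\tau'=1$ on the support of $u$, and put
$$
p=j^{-1/2}u\cos(j\tau),\qquad q=j^{-1/2}v\sin(j\tau),\qquad
w=(1+p^2+q^2)^{1/2}.
$$
The first two limits are clear. We have $U^{-1}=w-pX-qY$ and $ww'=pp'+qq'$, so
$$
U'U^{-1}=(wp'-w'p)\,X+(wq'-w'q)\,Y+(pq'-qp')\,XY .
$$
Take the first two coefficients as $\alpha$ and $\beta$. The third is
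$uv\tau'+O(1/j)=u+O(1/j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-potentials}]
Call a potential $W$ {\em good} if $\dim\ker(D_g+W)\ge h$ for all metrics $g$.
The zero potential is good. It suffices to prove the following by induction on
$l=3,7,11,\dots$: if $W$ is good and $V$ is an $l$-form, then $W+V$ is good.

Using a partition of unity and adding one term at a time, we may assume that
$V$ is a compactly supported multiple of $dx^1\wedge\dots\wedge dx^l$ in a
coordinate ball $\Omega$. Fix a metric $g$. Apply the Gram--Schmidt process to
$dx^1,\dots,dx^n$ and let $E_1,\dots,E_n$ be the dual frame, with the sign of
$E_n$ chosen to make it oriented. Then $\tau=x^1$ satisfies the hypothesis of
Lemma~\ref{lem-wave}, and $V$ acts as $u\,e_1\cdots e_l$ for some
$u\in C_c^\infty(\Omega,\R)$. By (P1) it is enough to find operators
$P_j\to D_g+W+V$ with $\dim\ker P_j\ge h$.

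\smallskip
{\em The case $l=3$.}
Apply Lemma~\ref{lem-wave} to the function $2u$ and the matrices
$$
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that}\quad
XY=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Index rows and columns by $\{2,3\}$. Put $\tE_a=\sum_b(U_j)_{ab}E_b$ for
$a\in\{2,3\}$ and $\tE_a=E_a$ otherwise. Let $g_j$ be the metric which makes
this frame orthonormal and equals $g$ outside $\Omega$. The matrix $U_j$ is
symmetric and positive with determinant one. Hence $g_j$ and $g$ have the same
volume element, and $D_{g_j}$ is given by \eqref{eq-frame} for the frame $\tE$.

We have $\tE_a\to E_a$ and $\dive\tE_a\to\dive E_a$ uniformly, since the
divergences involve derivatives of $U_j$ only along $E_2$ and $E_3$. The
derivative $E_1U_j$ occurs only in the brackets
$$
[\tE_1,\tE_a]=\sum_b\big((E_1U_j)U_j^{-1}\big)_{ab}\,\tE_b+[E_1,E_a]+o(1),
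\qquad a\in\{2,3\}.
$$
All other brackets converge uniformly to those of the frame $E$. The sum over
$b$ enters \eqref{eq-frame} only through $C_{123}+C_{312}=C_{123}-C_{132}$, to
which it contributes the $(2,3)$-entry minus the $(3,2)$-entry of
$(E_1U_j)U_j^{-1}$. As $X$ and $Y$ are symmetric, the terms with $\alpha_j$ and
$\beta_j$ drop out of this difference, which therefore tends to $4u$. Thus
$$
D_{g_j}\to D_g+u\,e_1e_2e_3 .
$$
The action of $W$ with respect to $g_j$ converges uniformly to its action with
respect to $g$. Since $W$ is good, $P_j=D_{g_j}+W$ has the required properties.

\smallskip
{\em The case $l\ge7$.}
Put $A=e_2e_3e_4$ and $B=e_5\cdots e_l$. Then $A^2=B^2=1$, and $e_1,A,B$
anticommute pairwise. So $X=e_1A$ and $Y=e_1B$ satisfy $X^2=Y^2=1$ and
$XY=AB=-YX$. Apply Lemma~\ref{lem-wave} to these matrices and the function $u$,
and extend $U_j$ by the identity to an automorphism of the spinor bundle. The
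endomorphisms $\alpha_jA$ and $\beta_jB$ are given by forms of degree $3$ and
$l-4$. By induction $W+\alpha_jA+\beta_jB$ is good, so
$$
P_j=(D_g+W+\alpha_jA+\beta_jB)\circ U_j
$$
has a kernel of dimension at least $h$. By the Leibniz rule, up to an operator
whose coefficients tend to zero uniformly, $P_j-(D_g+W)$ is multiplication by
$$
e_1(E_1U_j)+(\alpha_jA+\beta_jB)U_j
=e_1\big((E_1U_j)U_j^{-1}-\alpha_jX-\beta_jY\big)U_j .
$$
This converges uniformly to $u\,e_1XY=u\,e_1\cdots e_l$. Hence
$P_j\to D_g+W+V$.
\end{proof}

\subsection{Kernels of minimal dimension}

By Proposition~\ref{prop-potentials} no potential can shrink a kernel of
dimension $h$. This has pointwise consequences.

\begin{lemma}\label{lem-perturb}
Let $W$ and $V$ be potentials, and suppose that $P=D_g+W$ has a kernel of
dimension $h$.
\begin{itemize}
\item[(a)] For small real $t$ we have $\dim\ker(P+tV)=h$. Every
$\phi\in\ker^\pm P$ is the uniform limit as $t\to0$ of spinors
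$\phi_t\in\ker^\pm(P+tV)$.
\item[(b)] All $\phi\in\ker^+P$ and $\psi\in\ker^-P$ satisfy at every point
\begin{equation}\label{eq-orth}
\langle e_K\phi,\psi\rangle=0\qquad\text{whenever }|K|\equiv3\bmod4 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be zero on $\ker P$ and inverse to $P$ on $(\ker P)^\perp$. If
$(P+tV)\eta=0$, then $(1+tGV)\eta=\eta-GP\eta\in\ker P$. Fix $s>n/2$. For small
$t$ the operator $1+tGV$ is invertible on $H^s$, so it maps $\ker(P+tV)$
injectively to $\ker P$. By Proposition~\ref{prop-potentials} this map is
bijective. Since $GV$ preserves chirality, $\phi_t=(1+tGV)^{-1}\phi$ proves
(a).

For (b) note that
$0=\int\langle(P+tV)\phi_t,\psi\rangle=t\int\langle V\phi_t,\psi\rangle$.
Divide by $t$ and let $t\to0$ to get $\int\langle V\phi,\psi\rangle=0$. Now
take $V=u\,e_K$ in a local frame, with $u$ an arbitrary real test function.
\end{proof}

To interpret \eqref{eq-orth} we recall the real and quaternionic structures on
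$\Sigma_n$. For $n\equiv1,2\bmod4$ there is an antiunitary map
$J:\Sigma_n\to\Sigma_n$ with
$$
Je_i=-e_iJ,\qquad J\Sigma_n^\pm=\Sigma_n^\mp,\qquad
J^2=\sigma=\begin{cases}+1& \text{for } n\equiv1,2\bmod8,\\
-1&\text{for } n\equiv5,6\bmod 8.\end{cases}
$$
See \cite[Sec.~1.7]{friedrich}; for even $n$ compose the structure given there
with $e_1\cdots e_n$. The map $J$ commutes with $\mathrm{Spin}(n)$ and so acts
on the spinor bundle. It anticommutes with each operator $P=D_g+W$, and
therefore interchanges $\ker^+P$ and $\ker^-P$.

\begin{lemma}\label{lem-algebra}
Let $n\not\equiv3\bmod4$, and let $\phi\in\Sigma_n^+$ and $\psi\in\Sigma_n^-$
be nonzero vectors satisfying \eqref{eq-orth}. Then $n\equiv1,2\bmod8$ and
$\psi\in\C\,J\phi$.
\end{lemma}

\begin{proof}
As $e_1\cdots e_n\phi$ is a nonzero multiple of $\phi$, we may replace $K$ by
its complement. So $\langle e_K\phi,\psi\rangle$ also vanishes for
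$|K|\equiv n-3\bmod4$. For even $n$ it vanishes for all even $|K|$ as well, by
chirality. If $n\equiv0\bmod4$ it thus vanishes for all $K$. This is impossible
because the $e_K$ span $\operatorname{End}(\Sigma_n)$.

If $n\equiv1,2\bmod4$ it vanishes for $|K|\equiv2,3\bmod4$. Write $\psi=J\eta$
and $l=|K|$. Then
$$
\langle e_K\phi,J\eta\rangle=\langle J^2\eta,Je_K\phi\rangle
=\sigma\,(-1)^{l(l-1)/2}\,\langle e_K\eta,J\phi\rangle .
$$
The sign $(-1)^{l(l-1)/2}$ is negative only for $l\equiv2,3\bmod 4$, when both
sides are zero. Hence
$\langle e_K\phi,J\eta\rangle=\sigma\langle e_K\eta,J\phi\rangle$ for all $K$.
The forms $\langle e_K\,\cdot\,,J\,\cdot\,\rangle$ span all complex bilinear
forms on $\Sigma_n$, so $\phi\otimes\eta=\sigma\,\eta\otimes\phi$. It follows
that $\eta\in\C\phi$ and $\sigma=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-generic}}

Choose a metric $g$ with $h_g=h$. By (P1) and Lemma~\ref{lem-product} with $N$
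a point, we may assume that $g$ is Euclidean on a coordinate ball $\Omega$. We
claim that $g$ is $D$-minimal. We will use unique continuation: on a connected
manifold a nonzero harmonic spinor is nonzero on a dense open set
\cite[Ch.~8]{bw}.

If $n\equiv3\bmod4$, then \eqref{eq-orth} with $K=\{1,\dots,n\}$ and
$\psi=\phi$ shows that every harmonic spinor $\phi$ vanishes.

If $n\equiv0\bmod4$, then nonzero spinors $\phi\in\ker^+D_g$ and
$\psi\in\ker^-D_g$ would both be nonzero at some point. This contradicts
Lemmas~\ref{lem-perturb} and~\ref{lem-algebra}, so $h_g^+=0$ or $h_g^-=0$.

If $n\equiv5,6\bmod8$, the same lemmas applied to $\phi\in\ker^+D_g$ and
$\psi=J\phi$ give $\phi=0$. So $h_g^+=h_g^-=0$.

Now let $n\equiv1,2\bmod8$. Then $n\ge9$ and $\dim\Sigma_n^+\ge16$. Applying
the two lemmas to $\phi$ and $J\eta$ gives:
\begin{itemize}
\item[$(**)$] If $\dim\ker(D_g+W)=h$, then any two spinors
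$\phi,\eta\in\ker^+(D_g+W)$ are linearly dependent at every point.
\end{itemize}
Suppose that $h_g^+\ge2$. Choose $\phi\in\ker^+D_g$ and a point of $\Omega$,
which we take as the origin, with $\phi(0)\ne0$. By $(**)$ there is a nonzero
$\psi\in\ker^+D_g$ with $\psi(0)=0$. Choose points $x_i\to0$ with
$\psi(x_i)\ne0$ and $\phi(x_i)\neq 0$, such that $x_i/|x_i|$ converges to a
unit vector $\xi$.

Let $v\in\Sigma_n^+$ be orthogonal to $\phi(0)$. By $(**)$ it is orthogonal to
the value at $0$ of every harmonic spinor. By the Fredholm alternative the
equation $D_g\Gamma=v\,\delta_0$ has a $\Sigma_n^-$-valued distributional
solution. It is smooth away from $0$. Near $0$ it differs from the Euclidean
fundamental solution by a smooth spinor, so
\begin{equation}\label{eq-green}
\Gamma(x)=c_n\,\frac{x\cdot v}{|x|^n}+O(1),\qquad c_n\ne0 .
\end{equation}
In particular $\Gamma$ is integrable.

Given a potential $V$, take $\phi_t,\psi_t\in\ker^+(D_g+tV)$ as in
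Lemma~\ref{lem-perturb}(a). By $(**)$ with $W=tV$ we have
$\psi_t(0)=z_t\,\phi_t(0)$ with $z_t\to0$. So $\eta_t=\psi_t-z_t\phi_t$
vanishes at $0$ and tends to $\psi$ uniformly, and
$$
0=\int\langle(D_g+tV)\eta_t,\Gamma\rangle
=\langle\eta_t(0),v\rangle+t\int\langle V\eta_t,\Gamma\rangle
=t\int\langle V\eta_t,\Gamma\rangle .
$$
Hence $\int\langle V\psi,\Gamma\rangle=0$ for all $V$, so the pair
$\psi,\Gamma$ satisfies \eqref{eq-orth} away from $0$. By
Lemma~\ref{lem-algebra} and $(**)$,
$$
\Gamma(x_i)\in\C\,J\psi(x_i)=\C\,J\phi(x_i).
$$
Multiply by $|x_i|^{n-1}$ and let $i\to\infty$. By \eqref{eq-green} we obtain
$\xi\cdot v\in\C\,J\phi(0)$. But $v$ was arbitrary in a space of dimension at
least $15$, and Clifford multiplication by $\xi$ is injective. This
contradiction shows that $h_g^+\le1$, and the claim is proved.

Thus $h$ equals the bound from the index theorem, and a metric $g'$ is
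$D$-minimal exactly when $h_{g'}=h$. The rest is the usual argument
\cite{anghel,maier}. Openness in the $C^1$-topology follows from (P1). For
density let $g'$ be any metric and put $g_t=(1-t)g'+tg$ for $t\in[0,1]$. By
\eqref{eq-frame} the $D_{g_t}$ form a real analytic family of self-adjoint
operators with common domain $H^1$ and compact resolvent. By Rellich's theorem
\cite[Thm.~VII.3.9]{kato} the eigenvalues of such a family, with their
multiplicities, are given by a sequence of real analytic functions of $t$. At
most $h$ of these vanish identically, because $h_{g_1}=h$. The others have only
countably many zeros in total. So $h_{g_t}=h$ for some arbitrarily small $t>0$.
\qed

\end{document}
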